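# Positive energy representations of the infinite-dimensional classical groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe all positive energy factor representations of the trace class unitary, spin and symplectic groups, for an arbitrary self-adjoint generator $A$ that acts nontrivially. They are the subrepresentations of finite products of free particle systems, each with one chemical potential. The theory is of type I exactly when $A$ has compact resolvent. We also classify the semibounded projective representations of the extended Hilbert–Schmidt groups and determine which cocycles occur. This answers questions of Marquis–Neeb and Neeb–Russo.

## 1. Introduction

### 1.1 Setting

Let $K$ be a separable infinite-dimensional complex Hilbert space, and let $U_1(K)$ be the group of unitaries $g$ with $g-1$ of trace class. We treat three cases together.

* **(C)** $G=U_1(K)$.
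* **(R), (H)** An antiunitary $\tau$ is given, with $\tau^2=1$, respectively $\tau^2=-1$. Then $G$ is the simply connected cover of the identity component of $\{g\in U_1(K):g\tau=\tau g\}$.

Define $G_2$ in the same way with Hilbert–Schmidt operators. The Lie algebras of the groups $G_2$ are the separable simple infinite-dimensional Hilbert–Lie algebras. Put $X^\flat=X$ in case (C), and $X^\flat=X-\tau X^*\tau^{-1}$ otherwise. A finite-dimensional ($\tau$-invariant) subspace $F$ determines a compact connected subgroup $G_F\subset G$, with complexified Lie algebra $\mathfrak g_F$.

Let $A$ be a self-adjoint operator, possibly unbounded, with $\tau A\tau^{-1}=-A$ in cases (R), (H). Put
$$\alpha_t=\operatorname{Ad}e^{itA},\qquad a=\inf\sigma(A),\qquad b=\sup\sigma(A),\qquad \Sigma=\sigma_{\rm ess}(A)\subset\mathbb R .$$
We assume $a<b$, that is, $\alpha$ is nontrivial.

Representations are unitary and strongly continuous. For hermitian $X$ we write $\pi(\exp itX)=e^{it\,d\pi(X)}$. A representation has *positive energy* if $\pi(\alpha_tg)=U_t\pi(g)U_{-t}$ for some $U_t=e^{itH}$ with $H\ge0$.

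An orthonormal basis $(e_j)$ is *compatible* if $\tau e_j\in\mathbb Ce_{j'}$ for an involution $j\mapsto j'$ with at most one fixed point. In case (C) there is no condition. The root vectors are the nonzero $X_{ij}=E_{ij}^\flat$ with $i\ne j$. Weights are real sequences $\nu$, with $\nu_{j'}=-\nu_j$ in cases (R), (H). The pairing $\langle\nu,x\rangle$ is $\operatorname{tr}\nu x$ in case (C) and $\frac12\operatorname{tr}\nu x$ otherwise.

For a bounded integral weight $\lambda$, the highest weight representation $\pi_\lambda$ is generated by a vector of weight $\lambda$ that is killed by all $X_{ij}$ with $\lambda_i\ge\lambda_j$. It is irreducible and norm continuous, and $\pi_\lambda\cong\pi_{\lambda'}$ if and only if $\lambda,\lambda'$ are Weyl conjugate [N1].

### 1.2 Previous results

Marquis and Neeb [MN] posed the problem of determining all irreducible positive energy representations. They decided which $\pi_\lambda$ have positive energy when $A$ is diagonal in the same basis. Neeb and Russo [NR1] reduced the *ground state* representations of direct limits of compact groups to representations of the fixed point group. Unitary quasifinite highest weight modules of $\widehat{\mathfrak{gl}}_\infty$ are classical [KR]. Without an energy condition, $U_2(K)$ is not of type I [Bo].

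Semibounded representations have been classified for hermitian Lie groups [N3] and for Hilbert loop groups [N4]. For $G_2\rtimes_\alpha\mathbb R$, Neeb and Russo [NR2] construct examples. They ask which pairs of a cocycle and a generator admit semibounded projective representations [NR2, §6.2].

Our main theorem assumes no weight vectors, ground states, smooth vectors or diagonalizability.

### 1.3 The main theorem

For $\mu\in\mathbb R$, fix an orthonormal basis $(v_j)$ of $K$ made of bases of $\ker(A-\mu)$ and of the spectral subspaces where $\pm(A-\mu)\in[2^i,2^{i+1})$, $i\in\mathbb Z$. Put $c_j=0$ in the first case. In the second, put $c_j=2^i$ and $j\in J_\pm$. If $p_j$ is the projection onto $\mathbb Cv_j$, then
$$\sum_{j\in J_\pm}c_jp_j\le(A-\mu)_\pm\le2\sum_{j\in J_\pm}c_jp_j.\tag{1}$$

We define four kinds of representations $\rho$. The first three are representations of $U_1(K)$, specified by their irreducible constituents on the subgroups $U(F)$. The last is a representation of $G$ in case (R), specified on the subgroups $G_F$. Each kind has particle and hole numbers $N^\pm(Y)\ge0$, for $Y\ge0$ of finite rank.

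| kind | constituents | allowed $\mu$ | $N^+(Y)$ | $N^-(Y)$ |
|---|---|---|---|---|
| Fermi | exterior powers | any | $d\rho(Y)$ | $\operatorname{tr}Y-d\rho(Y)$ |
| Bose | polynomial | $a$, if $a\in\Sigma$ | $d\rho(Y)$ | $0$ |
| anti-Bose | duals of polynomial | $b$, if $b\in\Sigma$ | $0$ | $-d\rho(Y)$ |
| spin | (half-)spin | $0$ | $d\rho(Y^\flat)+\frac12\operatorname{tr}Y$ | $0$ |

Call $\rho$ *elementary*, with chemical potential $\mu$, if
$$\sum_{j\in J_+}c_jN^+(p_j)+\sum_{j\in J_-}c_jN^-(p_j)<\infty\tag{2}$$
almost everywhere for the joint spectral measure of these commuting operators. Thus every configuration of occupation numbers has finite energy above the Fermi sea at level $\mu$. There may be infinitely many excitations.

**Theorem 1.** *A factor representation of $G$ has positive energy if and only if it is a subrepresentation of*
$$g\mapsto\det(g)^m\rho_1(g)\cdots\rho_r(g),$$
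*where $m\in\mathbb Z$ and $\rho_1,\dots,\rho_r$ are finitely many mutually commuting elementary representations.*

We do not claim that the factors are unique.

### 1.4 Classification results

Suppose $Ae_j=d_je_j$ in a compatible basis. Call a bounded integral weight $\lambda$ *gapped* if every nonempty proper set of the form $\{j:\lambda_j>t\}$ differs by a finite set from $\{j:d_j<\mu\}$, for some $\mu\in\mathbb R\setminus\Sigma$.

**Theorem 2.**

(a) *If $\Sigma=\emptyset$, the positive energy representations of $G$ are exactly the direct sums of $\pi_\lambda$ with $\lambda$ gapped. If $\Sigma\neq\emptyset$, there is a positive energy factor representation that is not of type I and extends projectively to $G_2$.*

(b) *All positive energy representations are direct sums of norm continuous ones if and only if $a,b\notin\Sigma$.*

As in [NR2], a *projective representation* of $G_2\rtimes\mathbb R$ is a representation of $\widehat G\rtimes\mathbb R$, where $\widehat G$ is a Banach–Lie central extension of $G_2$ by $\mathbb T$ to which $\alpha$ lifts continuously. We require $\mathbb T$ to act by the identity character. Let $\widehat G^\infty$ be the Lie group of $\alpha$-smooth elements, which equals $\widehat G$ for bounded $A$. The representation is *semibounded* if it is smooth on $\widehat G^\infty\rtimes\mathbb R$ and its generators are uniformly bounded below on a nonempty open subset of the Lie algebra.

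An $\alpha$-smooth Hilbert–Schmidt perturbation of $A$ changes these groups only by an isomorphism. Fix such a perturbation $A'$ that is diagonal in a compatible basis (see §6).

**Theorem 3.**

(a) *Every semibounded projective representation of $G_2\rtimes\mathbb R$ restricts on $G$ to a direct sum of $\pi_\lambda$, with all $\lambda$ gapped for $A'$ or all gapped for $-A'$.*

(b) *The irreducible semibounded projective representations are exactly the extensions of these $\pi_\lambda$.*

(c) *The cocycle $\langle D,[\cdot,\cdot]\rangle$ occurs in such a representation if and only if $D-f(A)$ is Hilbert–Schmidt (modulo scalars in case (C)) for a bounded monotone $f:\mathbb R\to\mathbb Z$ with no jump in $\Sigma$. In cases (R), (H), $f$ must be odd. In case (R) it may instead take values in $\frac12+\mathbb Z$ away from $0$.*

Part (c) answers the question of Neeb and Russo. Marquis and Neeb also asked about the positive cone of $\pi_\lambda$ in the restricted unitary Lie algebra, beyond diagonal operators. We determine it modulo the centre.

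**Corollary 4.** *In case (C), let $\lambda=P_1+\dots+P_k$ with projections $P_1\ge\dots\ge P_k$. Let $A$ be bounded, with $[A,\lambda]$ Hilbert–Schmidt. Then $\pi_\lambda$ has positive energy if and only if for each $l$ there is $\mu_l\in\mathbb R$ with*
$$\operatorname{tr}\big(P_l(A-\mu_l)_+P_l\big)+\operatorname{tr}\big(P_l^\perp(A-\mu_l)_-P_l^\perp\big)<\infty .$$

To prove Theorem 1 we embed each $G_F$-type of a vector of bounded energy in a tensor product indexed by the columns of its Young diagram, and let $F$ grow. The difficulty is that $A$ need not preserve any $F$. Lemma 8 replaces $A$ by a diagonal matrix, depending on the type, with no loss in the energy bound.

Chemical potentials for equilibrium states of gauge-invariant algebras go back to [AHKT], and non-Fock positive energy representations of Fermi fields to [Do]. Section 3 uses Nelson's heat kernel smoothing [Nel]. Lemma 9 uses a discrete form of Stegall's variational principle.

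## 2. Sufficiency in Theorem 1

By the Borchers–Arveson theorem [BR, Theorem 3.2.46], the group $U_t$ of a positive energy representation can be chosen in $\pi(G)''$. Hence positive energy passes to subrepresentations and to commuting products. It suffices to treat one elementary $\rho$.

Let $Q$ be the self-adjoint operator defined by (2). Put $R_m=p_1+\dots+p_m$ and
$$Y_m^\pm=(A-\mu)_\pm^{1/2}R_m(A-\mu)_\pm^{1/2},\qquad Q_m=N^+(Y_m^+)+N^-(Y_m^-).$$
The maps $N^\pm$ are additive and positive on each isotypic component, so the forms $Q_m$ increase. By (1),
$$R_lY_m^\pm R_l\le2\sum_{j\in J_\pm,\ j\le l}c_jp_j .$$
Apply $N^\pm$, add, and let $l\to\infty$. Continuity of $\rho$ gives strong resolvent convergence on the left, so $Q_m\le2Q$. By monotone convergence of forms [Si], $Q_m$ converges in the strong resolvent sense to a self-adjoint $H\ge0$.

Up to a constant, $Q_m=d\rho(Y_m)$, where $Y_m=Y_m^+-Y_m^-$, or $Y_m=(Y_m^+)^\flat$ for the spin kind. Since $e^{itY_m}\to e^{it(A-\mu)}$ strongly, $\operatorname{Ad}(e^{itY_m})g\to\alpha_tg$ in $G$. Thus $e^{itH}$ implements $\alpha_t$. ∎

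## 3. Energy transfer without smooth vectors

In §§3–5, $\pi$ has positive energy and $\xi$ is a unit vector with $H$-spectrum in $[0,E]$. Let $K_c$ be the space of vectors with bounded $A$-spectrum. All finite-dimensional subspaces in these sections lie in $K_c$. Write $\xi_\lambda$ for the $G_F$-isotypic components of $\xi$. The *frequencies* of a function are the support of its Fourier transform, normalized so that $e^{i\omega t}$ has frequency $\omega$.

**Lemma 5.** *Let $X_1,\dots,X_r\in\mathfrak g_F$, and suppose that $t\mapsto\alpha_tX_i$ has frequencies $\le-\gamma_i$. If $\sum\gamma_i>E$, then $d\pi(X_r)\cdots d\pi(X_1)\xi_\lambda=0$ for all $\lambda$.*

*Proof.* We first construct enough regular vectors. Put $F_n=F+AF+\dots+A^{n-1}F$, of dimension $O(n)$. Let $\Delta_n\ge0$ be the Casimir operator of $\pi|_{G_{F_n}}$ for the Hilbert–Schmidt norm. These operators commute with each other and with $\pi(G_F)$. Put
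$$T_\epsilon=\prod_{n\ge1}\exp(-\epsilon n^{-7}\Delta_n).$$

A bi-invariant metric has nonnegative Ricci curvature. So the heat kernel at time $t$ has mean square distance at most $2t\dim G_{F_n}$ from the identity. The $n$-th factor of $T_\epsilon$ is therefore an average of operators $\pi(\exp iZ_n)$, where $\|Z_n\|_1$ has mean $O(\sqrt\epsilon\,n^{-2})$. By continuity of $\pi$, $T_\epsilon\to1$ strongly as $\epsilon\to0$.

Fix $\eta\in\operatorname{ran}T_\epsilon$. For $Y_i\in\mathfrak g_{F_n}$,
$$\|d\pi(Y_1)\cdots d\pi(Y_r)\eta\|\le C_r\,n^{7r/2}\prod\|Y_i\|_2 .$$
Let $\mathfrak s$ be the Fréchet space of operators whose Hilbert–Schmidt distance to $\mathfrak g_{F_n}$ decreases faster than every power of $n$. It embeds continuously in the trace class. By telescoping, the displayed vector extends to a continuous multilinear map $\Psi_r$ on $\mathfrak s^r$. For hermitian $Y\in\mathfrak s$, the identity
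$$(\pi(\exp isY)-1)\Psi_r(\cdots)=i\int_0^s\pi(\exp iuY)\Psi_{r+1}(Y,\cdots)\,du$$
holds by continuity. Hence $\Psi_{r+1}(Y,\cdots)=d\pi(Y)\Psi_r(\cdots)$.

By Taylor's formula, the distance from $\alpha_tX_i$ to $\mathfrak g_{F_n}$ is at most $C\min(1,(R|t|)^n/n!)$ for some $R$. So $t\mapsto\alpha_tX_i$ is continuous in $\mathfrak s$ and polynomially bounded in each seminorm. Consequently
$$\Phi(t)=\Psi_r(\alpha_tX_1^*,\dots,\alpha_tX_r^*)$$
is polynomially bounded, with frequencies in a compact subset of $[\sum\gamma_i,\infty)$. The function $\langle\Phi(t),U_t\xi\rangle$, antilinear in $\Phi$, therefore has frequencies $\le E-\sum\gamma_i<0$.

On the other hand, for $G_F$-finite $\zeta$,
$$\langle\Phi(t),U_t\zeta\rangle=\langle\eta,U_t\,d\pi(X_r)\cdots d\pi(X_1)\zeta\rangle$$
has frequencies $\ge0$. By density and the polynomial bound, the left side has frequencies $\ge0$ for every $\zeta$. For $\zeta=\xi$ it must therefore vanish. Set $t=0$ and replace $\eta$ by $\eta_\lambda\in\operatorname{ran}T_\epsilon$. Then $d\pi(X_r)\cdots d\pi(X_1)\xi_\lambda$ is orthogonal to a dense set. ∎

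## 4. The types of a vector of bounded energy

A *partition* is a locally finite partition of $\mathbb R$ into intervals, called cells. Single points are allowed, and partitions are symmetric about $0$ in cases (R), (H). A ($\tau$-invariant) subspace $F$ is *adapted* if it is invariant under the spectral projections of the cells. Every finite subset of $K_c$ lies in an adapted $F$. We always take $L=\dim F\ge10$ and put $n=\lfloor L/2\rfloor$.

Choose a compatible basis $e_1,\dots,e_L$ of $F$, with $j'=L+1-j$, such that each $e_j$ belongs to one cell and the cells appear in increasing order. The root vectors $X_{ij}$ with $i<j$ are positive. Highest weights satisfy $\lambda_1\ge\dots\ge\lambda_L$, with one exception. In *type D* (case (R), $L$ even), $\lambda_n$ may be negative, with $\lambda_{n-1}\ge|\lambda_n|$.

Let $\xi_{\lambda,\nu}$ be the component of $\xi_\lambda$ of weight $\nu$. "Probability" refers to the distribution $\|\xi_{\lambda,\nu}\|^2$. The *cost* of $X_{ij}$ is the distance between the cells of $e_i$ and $e_j$. Then:
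$$\text{a monomial in positive root vectors of total cost}>E\text{ kills every }\xi_{\lambda,\nu}.\tag{3}$$
Indeed, root vectors within a cell can be commuted to the left. Their commutators with any other root vector are combinations of root vectors between the same cells, so the total cost is unchanged. Lemma 5 applies to the remaining factors.

**Lemma 6.** *Let $y<x$, with $x<0$ in cases (R), (H). Let $F$ be adapted to a partition having $(-\infty,y]$ and $(y,x)$ as cells. Let $p$ be the dimension of the part of $F$ below $x$. If $e_1,\dots,e_s$ belong to the first cell and $\xi_{\lambda,\nu}\ne0$, then*
$$\lambda_{p-s+1}+\dots+\lambda_p\le\nu_1+\dots+\nu_s+\frac{2E}{x-y}.$$

*Proof.* By the Poincaré–Birkhoff–Witt theorem, some $M_2M_1\xi_{\lambda,\nu}$ is a nonzero highest weight vector. Here $M_2$ is a monomial in the $X_{ij}$ with $i<j\le p$, and $M_1$ is a monomial in the other positive root vectors.

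Let $\nu'$ be the weight of $M_1\xi_{\lambda,\nu}$. Then $(\nu'_1,\dots,\nu_p')$ is a weight of the $\mathfrak{gl}_p$-module with highest weight $(\lambda_1,\dots,\lambda_p)$. Hence $\nu_1'+\dots+\nu_s'\ge\lambda_{p-s+1}+\dots+\lambda_p$. A factor of $M_1$ that changes the sum of the first $s$ coordinates changes it by at most $2$ and costs at least $x-y$. Now apply (3). ∎

Fix $x_0\in(a,b)$, with $x_0=0$ in cases (R), (H). For a partition with bounded cells, let $d_j$ be the midpoint of the cell of $e_j$.

**Lemma 7.** *There is $k\in\mathbb N$ with the following property. For every $F_0$ and $\epsilon\in(0,1)$, there are a partition of mesh $\le\epsilon$ having $\{x_0\}$ as a cell, and an adapted $F\supset F_0$, such that $\lambda$ is* good *with probability $\ge\frac12$. Good means:*

* *$\lambda_j>k$ only if $a\in\Sigma$ and $d_j\le a+\epsilon$;*
* *$\lambda_j<-k$ only if $b\in\Sigma$ and $d_j\ge b-\epsilon$;*
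* *$|\lambda_n|\le k$ in type D.*

*Proof.* By continuity of $\pi$, the characteristic functions of $d\pi(X)$ in the state $\xi$ are equicontinuous for $\|X\|_1\le1$. So there is $M$ such that, for each hermitian $X$, the inequality $|d\pi(X)|\le M\|X\|_1$ holds with probability $\ge\frac9{10}$. In Lemma 6 we thus have $\nu_1+\dots+\nu_s\le2Ms$ with probability $\ge\frac9{10}$.

The highest weight does not depend on the basis, apart from the sign of $\lambda_n$ in type D. We may therefore apply Lemma 6 with a coarser partition. There are three cases.

*Case $a\in\Sigma$.* Choose $a<y<x<\min(a+\epsilon,x_0)$ and $s\ge\max(4,2E/(x-y))$. Make $x,y$ cells, and let $F$ contain $s$ orthonormal vectors with spectrum below $y$. With probability $\ge\frac9{10}$,
$$\lambda_{p-s+1}+\dots+\lambda_p\le(2M+1)s .$$
Then $\lambda_p\le2M+1$. In type D, if $p<n$ we have $|\lambda_n|\le\lambda_p$. If $p=n$, the left side is at least $(s-2)|\lambda_n|$, so $|\lambda_n|\le4M+2$.

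*Case $a=-\infty$.* Given $F$, choose $x<0$ below its spectrum and $y<x-2E$. Adjoin to $F$ a unit vector $u$ with spectrum below $y$, and also $\tau u$ if applicable. Lemma 6 with $s=p=1$ bounds the first entry of the highest weight for the larger space by $2M+1$, with probability $\ge\frac9{10}$. This entry bounds $\lambda_1$.

*Case $a$ an isolated eigenvalue of finite multiplicity $s$.* Let $F$ contain the eigenspace $F_a$. Take $y=a$ and a fixed $x$ just above it, so that $p=s$. Lemma 6 bounds $\lambda_1+\dots+\lambda_s$ with probability $\ge\frac9{10}$. In cases (R), (H), we take $n>s$, so $\lambda_s\ge0$. In case (C), the branching rule bounds $\lambda_s$ below by the last entry of the $U(F_a)$-type, whose distribution does not depend on $F$. So $\lambda_1$ is bounded by a constant with probability $\ge\frac45$.

All these bounds are independent of $\epsilon$ and $F_0$. They give the first and third conditions. The second follows from $\lambda_{j'}=-\lambda_j$ in cases (R), (H). In case (C), apply the same argument to $-\bar A$ on the conjugate space $\bar K$. ∎

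**Lemma 8.** *For each good $\lambda$ there is a nondecreasing $\varphi:\mathbb R\to\mathbb R$, odd in cases (R), (H), such that:*

1. *$|\varphi(t)-t|\le C\epsilon$ for all $t$, with $C$ depending only on $k$;*
2. *$\varphi$ is constant on $[a-2\epsilon,a+2\epsilon]$ and on $[b-2\epsilon,b+2\epsilon]$, when these endpoints are finite;*
3. *$B=\operatorname{diag}(\varphi(d_j))$ satisfies $\langle\nu-\lambda,B\rangle\le E$ whenever $\xi_{\lambda,\nu}\neq0$.*

*Proof.* Let $Z$ be the union of the intervals in item 2 and of the intervals $[d_h-\epsilon,d_h+\epsilon]$ with $\lambda_h\ne\lambda_{h+1}$. In cases (R), (H), replace $Z$ by $Z\cup-Z$. The intervals with $|\lambda_h|>k$ lie in those of item 2, and there are at most $8k+2$ others. So $Z$ has measure at most $C\epsilon$. The function $\varphi(t)=\int_0^t1_{\mathbb R\setminus Z}$ satisfies items 1 and 2.

The irreducible module $V_\lambda$ is generated from its highest weight vector by the negative root vectors whose roots are not orthogonal to $\lambda$. By taking adjoints, a nonzero $\xi_{\lambda,\nu}$ is mapped to a nonzero highest weight vector by a monomial in the $X_{ij}$ with $i<j$ and $\lambda_i>\lambda_j$.

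For each such factor there is $h$ with $i\le h<j$ and $\lambda_h\ne\lambda_{h+1}$. Hence $Z\cap[d_i,d_j]$ has measure at least $\min(\epsilon,d_j-d_i)$, and
$$B_j-B_i\le(d_j-d_i-\epsilon)_+\le\operatorname{cost}X_{ij}.$$
Sum over the factors and use (3). ∎

## 5. Necessity in Theorem 1

Let $\pi$ be a factor representation. It is contained in a multiple of the cyclic representation generated by $\xi$, and multiples of elementary representations are elementary. So it suffices to realize $\omega(g)=\langle\xi,\pi(g)\xi\rangle$ by a vector in a product of the required form.

**Step 1: finite-dimensional products.** Let $\lambda$ be good. In case (C), put
$$W_\lambda={\det}^{-k}\otimes\bigotimes_{-k<l\le k}\Lambda^{h_l}F\otimes S_+\otimes S_-,\qquad h_l=\#\{j:\lambda_j\ge l\}.$$
Here $S_+$ and $S_-$ are the $U(F)$-modules with highest weights $\max(\lambda_j-k,0)$ and $\min(\lambda_j+k,0)$. The product of the highest weight vectors has weight $\tilde\lambda:=\lambda$.

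In cases (R), (H), let $\tilde\lambda$ be the weight with $\tilde\lambda_j=|\lambda_j|$ for $j\le n$. Put $\kappa_j=\lfloor\tilde\lambda_j\rfloor$ for $j\le n$ and $\kappa_j=0$ for $j>n$. Put
$$W_\lambda=\bigotimes_{1\le l\le k}\Lambda^{h_l}F\otimes S_+,\qquad h_l=\#\{j:\kappa_j\ge l\},$$
where $S_+$ is the $U(F)$-module with highest weight $\max(\kappa_j-k,0)$. If $\lambda$ is half-integral, tensor also with the full spinor module. Since $\pi$ is a factor, this happens for all $\lambda$ or for none. The product of the highest weight vectors has $G_F$-weight $\tilde\lambda$. In type D, $W_\lambda$ is isomorphic to its twist by the reflection exchanging $e_n$ and $e_{n+1}$.

In all cases we obtain an isometric embedding $V_\lambda\to W_\lambda$. We regard $\xi_\lambda$ as a vector in a multiple of $W_\lambda$. The tensor factors other than $\det$ define commuting representations $\rho_i$ of the four kinds, indexed by a fixed finite set. We omit $S_+$ if $a\notin\Sigma$ and $S_-$ if $b\notin\Sigma$, since they are then trivial.

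Assign to each factor a number $\mu_i(\lambda)\in[-\infty,\infty]$:

* for $\Lambda^hF$, take $B_h$ if $0<h<L$, take $-\infty$ if $h=0$, and take $+\infty$ if $h=L$;
* for $S_+$, $S_-$ and the spinor module, take $\varphi(a)$, $\varphi(b)$ and $0$.

For finite $\mu_i=\mu_i(\lambda)$,
$$d\rho_i(B)-\min\operatorname{spec}d\rho_i(B)=N_i^+((B-\mu_i)_+)+N_i^-((B-\mu_i)_-).$$
For $S_\pm$ this holds because $B$ equals $\mu_i$ on the support of the highest weight. The minima, including that of the determinant, add up to $\langle\tilde\lambda,B\rangle$.

The difference $\langle\lambda-\tilde\lambda,B\rangle$ vanishes outside type D, where it is at most $2k\min_j|B_j|$. This is bounded once $F$ contains a fixed nonzero vector. By Lemma 8, the expectations in the normalized vector $\xi_\lambda$ satisfy
$$\big\langle N_i^+((B-\mu_i)_+)+N_i^-((B-\mu_i)_-)\big\rangle\le E',\tag{4}$$
with $E'$ independent of $F$, $\epsilon$ and $\lambda$.

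**Step 2: fixing the chemical potentials.** Fix $(F_0,\epsilon)$. Choose an increasing sequence of spaces $F\supset F_0$ as in Lemma 7, with dense union. Divide the compact metric space $\prod_i[-\infty,\infty]$ into finitely many sets of diameter $\le\epsilon$.

For one of these sets, the event "$\lambda$ is good and $(\mu_i(\lambda))_i$ lies in the set" has probability bounded away from $0$ along a subsequence. Let $z_F$ be the corresponding central projection of $\pi(G_F)''$. Any weak cluster point of these projections is central in $\pi(G)''$, hence a positive scalar. The orbit $\pi(G_{F_0})\xi$ is compact. So for a suitable $F$, the vector $\psi=z_F\xi/\|z_F\xi\|$ satisfies
$$|\langle\psi,\pi(g)\psi\rangle-\omega(g)|\le\epsilon\qquad(g\in G_{F_0}).\tag{5}$$

By Step 1, $\psi$ lies in a space carrying the commuting representations $\rho_i$. Take the Hilbert space ultraproduct along an ultrafilter containing the tails of the directed set of pairs $(F_0,\epsilon)$. Let $\Omega$ be the class of the vectors $\psi$. We obtain commuting representations $\bar\rho_i$ of the abstract groups $\bigcup U(F)$, or $\bigcup G_F$ for the spin factor. Restrict them to the subspace they jointly generate from $\Omega$.

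By (5), the coefficient of $\det^m\prod\bar\rho_i$ at $\Omega$ is $\omega$, where $m=-k$ in case (C) and $m=0$ otherwise. The selected numbers $\mu_i(\lambda)$ converge uniformly to constants $\bar\mu_i\in[-\infty,\infty]$.

**Step 3: continuity.** Fermi and spin factors satisfy $\|d\rho_i(X)\|\le\|X\|_1$, so only the factors $\rho_\pm$ coming from $S_\pm$ need attention. For self-adjoint $T$ put
$$q(T)=\langle\psi,|T|(1+|T|)^{-1}\psi\rangle .$$
This is subadditive on commuting operators and monotone on positive ones. We claim that
$$\lim q(d\rho_\pm(X))\le\theta(\|X\|_1)\tag{6}$$
for a function $\theta$ with $\theta(0+)=0$ and all hermitian $X$ supported in some $F_0$. We treat $\rho_+$. The case of $\rho_-$ is symmetric.

Let $P=1_{(-\infty,x_0)}(A)$. We may assume $X\ge0$. Since $X\le2(PXP+P^\perp XP^\perp)$, we may also assume that $X$ is supported in $PK$ or in $P^\perp K$.

If $X$ is supported in $P^\perp K$, then eventually $X\le C\|X\|(B-\varphi(a))$. So (4) gives $\langle d\rho_+(X)\rangle\le CE'\|X\|$. Symmetrically, $\langle-d\rho_-(X)\rangle\le CE'\|X\|$ if $X$ is supported in $PK$.

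If $X$ is supported in $PK$, use the identity of commuting operators
$$d\pi(X^\flat)=m\operatorname{tr}X^\flat+\sum_i d\rho_i(X^\flat).$$
By (5), the distribution of the left side in $\psi$ converges to its distribution in $\xi$. The latter is controlled by continuity of $\pi$. Every term on the right except $d\rho_+(X)$ has already been controlled. This includes $d\rho_+(\tau X\tau^{-1})$, since $\tau X\tau^{-1}$ is supported in $P^\perp K$. This proves (6).

By (6), the $\bar\rho_i$ are continuous for the trace norm and extend to $U_1(K)$, respectively $G$. Applying (6) to small multiples of $X$ shows that the distributions of $d\rho_i(X)$ are tight along the ultrafilter. They therefore converge weakly to the distribution of $d\bar\rho_i(X)$ in $\Omega$.

In particular, the degree of $\rho_\pm|_{U(F_0)}$ is tight, and there are only finitely many types of bounded degree. So $\Omega$ has only the prescribed types, for every $F_0$. The same then holds on the space it generates. Thus each $\bar\rho_i$ has the same kind as $\rho_i$.

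**Step 4: finite energy.** If $\bar\mu_i=-\infty$, then (4) gives $\langle d\rho_i(Y)\rangle\to0$ for each fixed $Y\ge0$, so $\bar\rho_i$ is trivial. Likewise $\bar\mu_i=+\infty$ gives $\bar\rho_i=\det$. We absorb these factors into $\det^m$.

Let $\mu=\bar\mu_i$ be finite, and take the basis $(v_j)$ of §1.3. Fix $l$ and put $Y^\pm=\sum_{j\in J_\pm,\,j\le l}c_jp_j$. These operators have spectral support at positive distance from $\mu$, and they are eventually supported in $F$. Moreover $\|(A-B)|_F\|\to0$ and $\mu_i(\lambda)\to\mu$. Compressing (1) to the part of $F$ in the cells that meet these supports, we eventually have
$$Y^\pm\le2(B-\mu_i(\lambda))_\pm .$$
By (4) and weak convergence, each partial sum of (2) has expectation at most $2E'$ in $\Omega$. Hence $\Omega$ lies in the spectral subspace on which (2) converges.

Convergence depends only on the tail of the series. So this subspace is invariant under the subgroups supported on finitely many basis vectors (and their $\tau$-images, for the spin kind), whose union is dense. It is also invariant under the other factors. It is therefore the whole space, and $\bar\rho_i$ is elementary. This proves Theorem 1. ∎

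**Remark.** In case (C), if $\pi$ is itself of Fermi kind, we can take $W_\lambda=V_\lambda$ with a single factor. The proof then shows that $\pi$ is elementary, or a multiple of $1$ or of $\det$.

## 6. Semibounded representations

For a projection $P$, let $\mathcal F_P=\Lambda(P^\perp K)\otimes\Lambda(\overline{PK})$ be the Fock representation of $U_1(K)$. Its vacuum coefficient is $\det(1+P(g-1))$. A *gapped Fock product* is a finite tensor product of:

* a power of $\det$;
* spaces $\mathcal F_P$ with $P=1_{(-\infty,\mu)}(A)$ and $\mu\in\mathbb R\setminus\Sigma$;
* optionally, in case (R) with $0\notin\Sigma$, the spin Fock module with the negative spectrum filled.

We use three standard facts [Ar, N2]. These representations extend to a Banach–Lie central extension of $G_2$, with smooth finite-particle vectors. Their normally ordered generators satisfy
$$\pm{:}d\pi(X){:}\ \le C\|X\|_2(\mathcal N+1),\tag{7}$$
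where $\mathcal N$ counts excitations. Their quasi-equivalence classes are unchanged by Hilbert–Schmidt changes of the projections.

A Hilbert–Schmidt perturbation of $A$ changes these projections only by Hilbert–Schmidt operators. Indeed, after a finite rank change, $\mu$ lies in neither spectrum, and one applies $\|f(A+X)-f(A)\|_2\le\operatorname{Lip}(f)\|X\|_2$.

**Lemma 9.** *Let $A=\operatorname{diag}(d_j)$ in a compatible basis.*

(a) *If $\lambda$ is gapped, then $\pi_\lambda$ is contained in a gapped Fock product.*

(b) *Let $\pi$ be spanned by weight vectors of weights $\lambda^0+\kappa$, with $\lambda^0$ fixed and bounded and $\kappa$ finitely supported and integral. Suppose $\langle\kappa,d\rangle\ge\gamma\|\kappa\|-C$ for all these $\kappa$, where $\gamma>0$ and $\|\kappa\|^2=\langle\kappa,\kappa\rangle$. Then $\pi$ is a direct sum of $\pi_\lambda$ with $\lambda$ gapped.*

(c) *Every gapped Fock product is such a direct sum.*

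*Proof.* (a) Put $S_l=\{j:\lambda_j\ge l\}$. In case (C), $\lambda=\min\lambda+\sum_{l>\min\lambda}1_{S_l}$. In the other cases, $\lambda=\sum_{l\ge1}1_{S_l}^\flat$, plus $\frac12\operatorname{sign}\lambda$ if $\lambda$ is half-integral. In the half-integral case, the gap condition and symmetry show that $0\notin\Sigma$ and that $\{\lambda>0\}$ differs finitely from $\{d<0\}$. The corresponding occupation number vectors lie in gapped Fock spaces. Their tensor product has weight $\lambda$ and is killed by every $X_{ij}$ with $\lambda_i\ge\lambda_j$.

(b) The hypothesis passes to subrepresentations, so it suffices to find one summand. Put $e(\kappa)=\langle\kappa,d\rangle-\inf\langle\cdot,d\rangle$, the infimum being over the occurring $\kappa$. The integer $\max\{\|\kappa\|^2:e(\kappa)<t\}$ has a constant value $R$ for $0<t\le t_0$. For small $s>0$, choose $\kappa_0$ with $\|\kappa_0\|^2=R$ and $e(\kappa_0)<s/2$. Put $d'=d-s\kappa_0$. We claim that
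$$\langle\kappa-\kappa_0,d'\rangle\ge s/2\qquad(\kappa\ne\kappa_0).\tag{8}$$
If $e(\kappa)<t_0$, this follows from $\langle\kappa,\kappa_0\rangle\le R-1$. Otherwise $\|\kappa\|\le C'e(\kappa)$, and the left side is at least $t_0(1-sC'\sqrt R)-s/2$. This exceeds $s/2$ for small $s$.

Let $v\ne0$ have weight $\lambda=\lambda^0+\kappa_0$. By (8), one of $X_{ij},X_{ji}$ kills $v$, for every root. By $\mathfrak{sl}_2$-theory, $X_{ij}v=0$ whenever $\lambda_i\ge\lambda_j$, so $v$ generates $\pi_\lambda$. If $\lambda_i>\lambda_j$, then $X_{ji}v\ne0$, and (8) gives
$$d'_j-d'_i\ge s/2 .$$
The only possible exceptions are the pairs $j=i'$ in case (R), for which $X_{ij}=0$.

Let $S=\{\lambda>t\}$ be nonempty and proper. At most one pair in $S\times S^c$ violates the inequality. Indeed, if $(i,i')$ and $(j,j')$ both did, adding the inequalities for $(i,j')$ and $(j,i')$ would give a contradiction. After deleting at most one index, $S$ and $S^c$ are still nonempty and their $d'$-values are separated by a gap. Since $d'-d$ has finite support, $\lambda$ is gapped.

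(c) Fix the charge in each factor $\mathcal F_P$, and let $\lambda^0$ be the vacuum weight. The free Hamiltonian $H=\sum_ld\Gamma(|A-\mu_l|)$, with the analogous term for the spin factor, then acts on the weight $\lambda^0+\kappa$ by $\langle\kappa,d\rangle$ plus a constant. Since $\mu_l\notin\Sigma$,
$$H\ge\gamma\mathcal N-C.\tag{9}$$
Also $\|\kappa\|\le\mathcal N+C$. So (b) applies. ∎

**Proof of Theorem 3.** We recall two reductions; see [NR2, §§4–5].

First, every continuous cocycle is $\langle D,[\cdot,\cdot]\rangle$ with $D$ bounded, so it is a coboundary on the trace class. Thus $G\to G_2$ lifts to $\widehat G$. The lift is unique up to a power of $\det$, hence equivariant. Together with $\mathbb T$ its image is dense. For a suitable representative $D$, the generators of $\widehat G$ are $d\pi(X)-\langle D,X\rangle$ for $X$ of trace class.

Second, adding an $\alpha$-smooth Hilbert–Schmidt element to $A$ changes the semidirect products only by an isomorphism. Apply the Weyl–von Neumann theorem on the spectral subspaces of the intervals $(l,l+1]$, with summable errors. In cases (R), (H), do this for $l\ge0$ and extend by $\tau$. This diagonalizes $A$ in a compatible basis. The perturbation $X$ satisfies $\|(\operatorname{ad}A)^rX\|_2\le\|X\|_2$ for all $r$, so it can be made arbitrarily small in the smooth topology.

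(a) After replacing $A$ by a perturbation of $\pm A$, we may assume that $A$ is diagonal and that the generator $H$ of $\mathbb R$ comes from the given open set. Then
$$H+d\pi(x)-\langle D,x\rangle\ge-C$$
for all finitely supported diagonal $x$ with $\|x\|\le\gamma$. These operators commute. Using rational $x$, we see that their joint spectral measure is carried by the pairs $(h,\nu)$ with
$$h+C\ge\gamma\|\nu-(D_{jj})_j\| .$$
By integrality, any two such $\nu$ differ in finitely many places. So there are only countably many, $\pi$ is spanned by weight vectors, and its weights are bounded.

Fix one weight $\lambda^0$. Both $H$ and the diagonal operator $\langle\nu-\lambda^0,d\rangle$ implement $\alpha$, so their difference commutes with $\pi(G)$. Lemma 9(b) applies on each spectral subspace where this difference is bounded. Lemma 9(a),(c) and Hilbert–Schmidt invariance then transfer the conclusion to $\pm A'$.

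(b) By the Borchers–Arveson theorem, an irreducible semibounded representation remains irreducible on $G$. It is determined projectively by this restriction, so (a) applies.

Conversely, embed $\pi_\lambda$ in a gapped Fock product with fixed charges. There $H$ is a function of the weight, so it preserves $\pi_\lambda$. Finite-particle vectors of bounded energy are smooth. Inequalities (7) and (9) give semiboundedness.

(c) Suppose $\pi_\lambda$ occurs with cocycle $D$. Then both $e^{i(d\pi_\lambda(X)-\langle D,X\rangle)}$ and $e^{i(d\pi_\lambda(X)-\langle\lambda,X\rangle)}$ are strongly continuous in $X$ for the Hilbert–Schmidt norm. Hence $D-\lambda$ is Hilbert–Schmidt. Conversely, the Fock extension of $\pi_\lambda$ has cocycle $\lambda$. Up to finite rank, the weights gapped for $A'$ or $-A'$ are exactly the $f(A')$ with $f$ as stated. Finally, $f(A')-f(A)$ is Hilbert–Schmidt. ∎

## 7. Proofs of Theorem 2 and Corollary 4

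Let $\mu\in\Sigma$. We can choose a subsequence $(u_n)$ of the basis $(v_j)$ whose numbers $c_j$ are summable. In cases (R), (H), we may take $\mu\le0$. We may then take all $u_n$ in the negative spectral subspace, or all in a subspace of $\ker A$ orthogonal to its $\tau$-image.

**Theorem 2(b).** Suppose $a,b\notin\Sigma$. The projections onto the $G_F$-types with $\max|\lambda_j|\le k$ decrease as $F$ grows. By Lemma 7, which did not use factoriality, their limit is nonzero. It commutes with $\pi(G)$, and $\|d\pi(X)\|\le k\|X\|_1$ on its range. Zorn's lemma gives the decomposition.

Suppose instead $a\in\Sigma$; the case $b\in\Sigma$ is symmetric. Take $\mu=a$, and let $T$ project onto the span of the $u_n$. The function $\det(1+T(1-g))^{-1}$ is continuous on $U_1(K)$. It is the coefficient of the quasi-free Bose state in which the $u_n$ have independent geometric occupation numbers of mean $1$ and all other modes are empty. It generates an elementary Bose representation. These occupation numbers are almost surely unbounded in $n$, which is impossible in a direct sum of norm continuous representations. ∎

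**Theorem 2(a).** Suppose $\Sigma=\emptyset$. Then only Fermi and spin factors occur in Theorem 1, and (2) says that there are finitely many excitations. Each elementary representation is therefore spanned by weight vectors, and each of these generates an irreducible summand of the corresponding Fock space. A commuting product of such representations is contained in a multiple of a gapped Fock product. By Lemma 9(c), every positive energy factor representation is a multiple of a gapped $\pi_\lambda$.

For a general representation, part (b) reduces to the separable norm continuous case. Take the central decomposition. Almost every component has positive energy, because $U_t$ can be chosen in $\pi(G)''$. There are only countably many gapped weights, so the decomposition is a direct sum. The converse follows from Lemma 9(a).

Now suppose $\mu\in\Sigma$. For $w\in\{0,1\}^{\mathbb N}$, let $P_w$ project onto the span of the $u_n$ with $w_n=1$ and of those $v_j$, $j\in J_-$, that are not among the $u_n$. Integrate with respect to the fair Bernoulli measure. The representation $\int^\oplus\mathcal F_{P_w}\,dw$ is elementary. Hence its $G$-subrepresentation
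$$\pi=\int^\oplus\pi_{\lambda(w)}\,dw,\qquad\lambda(w)=P_w^\flat,$$
has positive energy.

The fibres are irreducible, so the centre of $\pi(G)''$ consists of functions of $w$. Finite permutations of $w$ give equivalent fibres, with intertwiners given by Weyl group elements. So central functions are permutation invariant, hence constant by the Hewitt–Savage law. Thus $\pi$ is a factor representation. If it were of type I, almost all fibres would be equivalent. But each equivalence class contains only countably many $w$.

The integral of the vacuum vectors has coefficient $\det(1+S(g-1))$, where $S=\int P_w\,dw$, because the determinant is affine in each $w_n$. This is the vacuum coefficient of $g\oplus1$ in $\mathcal F_P$, for a projection $P$ on $K\oplus K$ with corner $S$. So this cyclic subrepresentation, again a factor not of type I, extends projectively to $G_2$. ∎

**Corollary 4.** Realize $\pi_\lambda$ in $\bigotimes_l\mathcal F_{P_l}$. By irreducibility, positive energy means that ${:}d\pi_\lambda(A){:}$ is bounded below.

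The algebraic highest weight module is a core for this operator. Indeed, the operator is $\mathcal N$-bounded and essentially self-adjoint on the domain of $\mathcal N$. Moreover, $\mathcal N$ is comparable on $\pi_\lambda$ with the diagonal operator $-{:}d\pi_\lambda(\lambda){:}$, for which the algebraic module is a core.

Let $F$ be spanned by finitely many of the $e_j$, and let $A_F$ be the compression of $A$. On the $U(F)$-module generated by the vacuum, the minimum of the quadratic form is
$$\sum_l\Big(\text{sum of the }\dim(P_lF)\text{ smallest eigenvalues of }A_F\ -\ \operatorname{tr}P_lA_F\Big).$$
The $l$-th term is the corresponding minimum for $\pi_{P_l}$, and it is $\le0$. So $\pi_\lambda$ has positive energy if and only if every $\pi_{P_l}$ does.

Consider one projection $P$. The cases $P=0,1$ are clear. Otherwise, by §2 and the Remark in §5, $\pi_P$ has positive energy if and only if it is elementary for some $\mu$. By the tail argument of Step 4, this means that (2) converges almost surely in the vacuum.

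In the vacuum, distinct occupation numbers have covariance $-|\langle v_i,Pv_j\rangle|^2\le0$. The $c_j$ are bounded. So the partial sums of each series in (2) have variance at most a constant times their mean. By Chebyshev's inequality, each series converges almost surely if and only if its mean is finite. By (1), this is the stated trace condition. ∎
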